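\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Mot}{{\rm Mot}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\congpf}{\xrightarrow{\ \sim\ }}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[]{Reflections and motives of K3 surfaces}
\author{Claude}
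\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of Huybrechts' theorem that the Chow motive of a K3 surface is a derived
invariant. The isomorphism is obtained from the Mukai vector of the kernel by at most two reflections.
\end{abstract}

\maketitle

An equivalence $\Db(S)\cong\Db(S')$ between the derived categories of two K3 surfaces provides
an invertible correspondence on $S\times S'$, the Mukai vector of its kernel. This class has
components in codimension $0$ to $4$, whereas a morphism between the Chow motives $\hh(S)$ and
$\hh(S')$ is a class of pure codimension two. The middle component alone need not be invertible.
Orlov \cite[Thm.\ 1]{OrMot} showed that it is invertible when the kernel has two-dimensional support,
for then the two lower components vanish.

That $\hh(S)\cong\hh(S')$ holds in general is due to Huybrechts \cite[Thm.\ 0.1]{HuyMot}, who stated
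it over an algebraically closed field. He splits off the transcendental motives of
Kahn--Murre--Pedrini \cite{KMP}, compares them by a strong form of Manin's identity principle
involving all field extensions, and matches the remaining summands using the Picard number.
Fu and Vial \cite[Sec.\ 1]{FV} treat all surfaces over any field. They keep the decomposition
and replace the identity principle by a weight argument based on Murre's vanishing results.
Recently, Ma, Tu, and Yang \cite{MTY} proved for complex surfaces that the middle component becomes
invertible after a twist by line bundles. Their proof takes the isomorphism of transcendental motives
from \cite{FV} as an input.

\medskip

The purpose of this note is to show that for K3 surfaces there is no need to decompose the motive.
Composing the Mukai vector with one or two reflections makes its two lower components vanish,
and Orlov's original argument does the rest.

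\begin{thm}\label{thm:main}
Let $k$ be any field and let $S$, $S'$ be K3 surfaces over $k$ admitting an exact $k$-linear
equivalence $\Db(S)\cong\Db(S')$. Then there is an isomorphism
$$f\colon\hh(S)\congpf\hh(S')$$
in the category $\Mot(k)$ of Chow motives with rational coefficients. More precisely, given classes
$c\in\CH^2(S)\otimes\QQ$ and $c'\in\CH^2(S')\otimes\QQ$ of degree one, $f$ can be chosen such that
$f_*c=c'$ and $f^{-1}$ is the transpose of $f$.
\end{thm}

Like the earlier proofs, ours starts from the standard formula for the inverse of the Mukai vector.
The only further geometric input is $\Pic(S\times S')=\Pic(S)\oplus\Pic(S')$ over $\bar k$.
We use no Chow--K\"unneth decomposition, no transcendental motive, no identity principle or weight
argument, no cohomology theory, and no comparison of Picard numbers.

The ingredients are classical. Moving one vector to another by reflections is the basic step in
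Witt's theorem, which Fu and Vial apply to the N\'eron--Severi groups to obtain an isomorphism
inverse to its transpose. Normalizing the image of the class of a point is the strategy of
the derived Torelli theorem \cite{OrK3}, and rational reflections of $H^2$ appear in
\cite{Buskin,HuyIso}. What seems to be new is to apply rational reflections to the Mukai vector
as an ungraded Chow correspondence, before passing to its middle component.

\section{From Mukai vectors to isomorphisms of motives}

From now on all Chow groups have rational coefficients. Let each of $X,Y,Z$ be a K3 surface over $k$
or the point $\Spec(k)$. A \emph{correspondence} from $X$ to $Y$ is any class
$\alpha=\sum\alpha_i$ with $\alpha_i\in\CH^i(X\times Y)$. Correspondences are composed by the
usual associative rule $\beta\circ\alpha=p_{XZ*}(p_{XY}^*\alpha\,.\,p_{YZ}^*\beta)$, for which the
diagonals are the identities and which is reversed by the transposition $\alpha\mapsto{}^t\alpha$,
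see \cite[Sec.\ 16.1]{Fulton}. By definition, the morphisms $\hh(S)\to\hh(S')$ are the
correspondences in $\CH^2(S\times S')$.

Define the \emph{adjoint} of $\alpha$ as $\alpha^\dagger\coloneqq\sum(-1)^i\,{}^t\alpha_i$.
Since $\beta_j\circ\alpha_i$ has codimension $i+j-\dim Y$ and $\dim Y$ is even, we have
$$(\beta\circ\alpha)^\dagger=\alpha^\dagger\circ\beta^\dagger.$$
A class $a\in\CH^*(S)$ is a correspondence from $\Spec(k)$ to $S$, and $\alpha\circ a=\alpha_*a$.
For two such classes let
$$\pair{a}{b}\coloneqq a^\dagger\circ b=\deg(a_0.b_2-a_1.b_1+a_2.b_0)\in\QQ.$$
This symmetric bilinear form is the negative of the Mukai pairing.

We call $\alpha$ \emph{orthogonal} if $\alpha^\dagger\circ\alpha=[\Delta_X]$ and
$\alpha\circ\alpha^\dagger=[\Delta_Y]$. Orthogonal correspondences are closed under composition.
They preserve the pairing, as
$\pair{\alpha\circ a}{\alpha\circ b}=a^\dagger\circ\alpha^\dagger\circ\alpha\circ b=\pair{a}{b}$.

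Throughout, $c\in\CH^2(S)$ and $c'\in\CH^2(S')$ are fixed classes of degree one, for instance
closed points divided by their degrees.

\subsection{} The first step is a variant of Orlov's criterion \cite[Thm.\ 1]{OrMot}, with the
hypothesis on the support replaced by a condition on a single zero-cycle.

\begin{lem}\label{lem:crit}
Let $\gamma$ be an orthogonal correspondence from $S$ to $S'$ with $\gamma\circ c=c'$. Then
$\gamma_2\colon\hh(S)\to\hh(S')$ is an isomorphism with inverse ${}^t\gamma_2$, and $\gamma_2\circ c=c'$.
\end{lem}

\begin{proof}
We claim that $\gamma_0=\gamma_1=0$. As rational Chow groups inject into those over $\bar k$, this
may be checked for $k=\bar k$. Then $H^1(S,\ko_S)=0$ implies $\Pic(S\times S')=\Pic(S)\oplus\Pic(S')$
by the seesaw principle, cf.\ \cite[Ex.\ III.12.6]{Hart}. So we can write
$$\gamma_0=m\,[S\times S']\quad\text{and}\quad\gamma_1=D\times[S']+[S]\times D'$$
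with $m\in\QQ$, $D\in\CH^1(S)$, and $D'\in\CH^1(S')$. The component of $\gamma\circ c$ in
codimension $i$ is $\gamma_i\circ c$. Hence $\gamma\circ c=c'$ says that
$$m\,[S']=0,\qquad D'=0,\qquad \gamma_2\circ c=c'.$$
By orthogonality also $\gamma^\dagger\circ c'=c$, which in codimension one reads $-D=0$.
This proves the claim.

Now ${}^t\gamma_j\circ\gamma_i$ has codimension $i+j-2$ and vanishes unless $i,j\geq2$.
Therefore, the codimension two part of the equation $\gamma^\dagger\circ\gamma=[\Delta_S]$ is
${}^t\gamma_2\circ\gamma_2=[\Delta_S]$. In the same way, $\gamma\circ\gamma^\dagger=[\Delta_{S'}]$
gives $\gamma_2\circ{}^t\gamma_2=[\Delta_{S'}]$.
\end{proof}

\subsection{}\label{sec:FM} There are two sources of orthogonal correspondences. The first is the
given equivalence, and we recall the standard argument, cf.\ \cite{OrMot}.

By Orlov's representability theorem \cite{OrK3}, \cite[Thm.\ 3.2.1]{OrSurv}, an exact $k$-linear
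equivalence between the derived categories of smooth projective varieties is a Fourier--Mukai functor,
with a kernel that is unique up to isomorphism. Let $\ke\in\Db(S\times S')$ be the kernel of
$\Db(S)\cong\Db(S')$. The canonical bundles being trivial, the inverse functor has as kernel the
shifted derived dual $\ke^*[2]$, viewed on $S'\times S$. The two convolutions of these kernels are
thus $\ko_{\Delta_S}$ and $\ko_{\Delta_{S'}}$, see \cite[Prop.\ 5.9, 5.10]{HuyFM}.
By Grothendieck--Riemann--Roch, the Mukai vector
$$v(\ke)\coloneqq\ch(\ke).\sqrt{\td(S\times S')}\in\CH^*(S\times S')$$
turns convolution into composition and $\ko_\Delta$ into $[\Delta]$. So ${}^tv(\ke^*[2])$ is a
two-sided inverse of $v(\ke)$. Finally, $\ch_i(\ke^*[2])=(-1)^i\ch_i(\ke)$ and $\td(S\times S')$
has only components of even codimension. Hence this inverse is $v(\ke)^\dagger$, i.e.\ $v(\ke)$ is orthogonal.

\subsection{} The second source is linear algebra. For $\delta\in\CH^*(S')$ with
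$\pair{\delta}{\delta}\ne0$, the correspondence
$\pi\coloneqq\delta\circ\delta^\dagger/\pair{\delta}{\delta}$ from $S'$ to itself
satisfies $\pi^\dagger=\pi=\pi\circ\pi$. The \emph{reflection}
$$s_\delta\coloneqq[\Delta_{S'}]-2\pi$$
is therefore a self-adjoint involution and, in particular, orthogonal. It acts on $a\in\CH^*(S')$ by
\begin{equation}\label{eqn:refl}
s_\delta\circ a=a-2\,\frac{\pair{\delta}{a}}{\pair{\delta}{\delta}}\,\delta.
\end{equation}

\subsection{} Theorem \ref{thm:main} follows from the next proposition: take $v=v(\ke)$ and apply
Lemma \ref{lem:crit} to the orthogonal correspondence $\gamma\coloneqq s\circ v$.

\begin{prop}\label{prop:move}
For any orthogonal correspondence $v$ from $S$ to $S'$, there is a composition $s$ of one or two
reflections such that $s\circ v\circ c=c'$.
\end{prop}

\begin{proof}
Put $u\coloneqq v\circ c$ and $r\coloneqq\pair{u}{c'}$. Note that $\pair{u}{u}=\pair{c}{c}=0$ and
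$\pair{c'}{c'}=0$.

If $r\ne0$, take $\delta\coloneqq u-c'$. Then $\pair{\delta}{\delta}=-2r$ and $\pair{\delta}{u}=-r$,
so (\ref{eqn:refl}) gives $s_\delta\circ u=u-\delta=c'$.

If $r=0$, choose $\varepsilon\in\CH^*(S')$ such that $\pair{\varepsilon}{u}$,
$\pair{\varepsilon}{c'}$, and $\pair{\varepsilon}{\varepsilon}$ are all non-zero. This is possible:
the three expressions take the values $1$, $1$, and $2$ at $v\circ[S]$, $[S']$, and $[S']+c'$,
respectively, so their product is a non-zero polynomial function on the $\QQ$-span of these
classes. By (\ref{eqn:refl}),
$$\pair{s_\varepsilon\circ u}{c'}
=-2\,\frac{\pair{\varepsilon}{u}\pair{\varepsilon}{c'}}{\pair{\varepsilon}{\varepsilon}}\ne0,$$
and the first case applies to $s_\varepsilon\circ v$.
\end{proof}

\begin{remark}
For $v=v(\ke)$, the number $r$ is the rank of $\ke$. If it is non-zero, e.g.\ for the universal
bundle of a fine moduli space, the proof yields a closed formula. With $u'\coloneqq{}^tv\circ c'$
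one has $\delta^\dagger\circ v=c-u'$ and hence
$$\gamma=s_\delta\circ v=v-\frac1r\,(u'-c)\times(u-c').$$
Suppose that $c=[x]$ and $c'=[x']$ are classes of rational points. Write
${\rm c}_1(\ke)=D\times[S']+[S]\times D'$ and let $z\coloneqq\ch_2(\ke)|_{S\times x'}$ and
$z'\coloneqq\ch_2(\ke)|_{x\times S'}$. In codimension two the Todd classes cancel and we find
$$f=\ch_2(\ke)-\frac1r\,D\times D'+([x]-z)\times[S']+[S]\times([x']-z').$$
The correction $-\frac1r\,D\times D'$ also occurs in the class
$\ch(\ke).\exp(-{\rm c}_1(\ke)/r)$, which is used in \cite[Lem.\ 2.2]{Buskin} to produce
a Hodge isometry of the second rational cohomology.
\end{remark}

\section{Consequences and further remarks}

Nothing in this section is needed for Theorem \ref{thm:main}. We record one application of its
second assertion and indicate the limits of the method.

\subsection{} The freedom to prescribe $c$ and $c'$ gives back the main result of Fu and Vial
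\cite[Thm.\ 1]{FV} for untwisted complex K3 surfaces. The deduction below is theirs. Recall that
the small diagonal $\Delta_{123}\subset S^3$ defines a product $\hh(S)\otimes\hh(S)\to\hh(S)$.

\begin{cor}[Fu--Vial]
For derived equivalent complex projective K3 surfaces, $\hh(S)$ and $\hh(S')$ are isomorphic
as algebras in $\Mot(\CC)$, by an isomorphism whose inverse is its transpose.
\end{cor}

\begin{proof}
Let $c$ and $c'$ be the classes of points on rational curves and choose $f$ as in
Theorem \ref{thm:main}. Beauville and Voisin \cite[Prop.\ 3.2]{BV} proved that in $\CH^4(S^3)$
$$[\Delta_{123}]=\sum_{i<j}\big(p_{ij}^*[\Delta_S]\,.\,p_l^*c-p_i^*c\,.\,p_j^*c\big),
\qquad\{i,j,l\}=\{1,2,3\},$$
and likewise for $S'$. Up to the order of the factors, each term is an exterior product of
$c$, $[S]$, and $[\Delta_S]$. We have $f_*c=c'$ and
$(f\times f)_*[\Delta_S]=f\circ{}^tf=[\Delta_{S'}]$. Moreover, $f_*[S]=[S']$, because $f$ is orthogonal and so
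$\pair{f_*[S]}{c'}=\pair{[S]}{c}=1$. Thus $f\times f\times f$ maps the small diagonal of $S$ to
that of $S'$. As ${}^tf=f^{-1}$, this means that $f$ is multiplicative.
\end{proof}

\subsection{} It is essential that our reflections are not required to come from autoequivalences,
as those induced by spherical twists do. Indeed, the correspondence $\gamma$ preserves the
filtration by codimension. If it were the Mukai vector of an equivalence, then over an algebraically
closed field of characteristic $\ne2$ the surfaces $S$ and $S'$ would be isomorphic, by a theorem of
Lieblich and Olsson \cite{LO}.

The price is the denominator $\pair{\delta}{\delta}$, so the argument does not yield an isomorphism
of integral motives. An integral statement, valid after adding Tate motives, has been announced by Lin, Sechin,
and Shinder \cite[Sec.\ 1.1]{LSS}; we have not seen its proof.

\subsection{} Both defining properties of a K3 surface were used exactly once: the triviality of the
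canonical bundle in Section \ref{sec:FM}, and $H^1(S,\ko_S)=0$ in Lemma \ref{lem:crit}.
For an abelian surface and its dual the proof of the lemma breaks down, since the Poincar\'e bundle
is trivial on both axes without being trivial. For arbitrary surfaces we refer to
\cite[Thm.\ 1.1]{FV}.

\end{document}
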